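\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Steady flows in porous media]{Harnack inequality and Liouville theorems
for steady Navier--Stokes flows in porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouville problem for the steady Navier--Stokes equations with the
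no-slip condition in porous media. This class of domains contains layers with
rough walls as well as three-dimensional space perforated by obstacles. For
bounded flows of arbitrary size we prove the following.
\begin{enumerate}
\item The locally averaged pressure satisfies a large scale Harnack inequality.
A flow whose pressure is bounded on one side is at rest.
\item In a periodic medium, a flow whose large scale mean flux lies in a range
of energy stability is periodic. In particular, a flow that tends to zero at
infinity is at rest.
\item The last assertion fails without periodicity. There is a smooth layer,
with thickness bounded above and below, that carries a nonzero unforced flow
tending to zero at infinity.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{e-ns}
-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0\quad\text{in }\Omega,
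\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in an unbounded domain $\Omega\subset\R^3$. The Liouville problem asks whether a
solution that tends to zero at infinity must vanish. For $\Omega=\R^3$ it is, to
our knowledge, open even for solutions with finite Dirichlet integral; see
\cite[Section X.9]{Gal} and \cite{Tsa}. We settle the problem for porous media.
Roughly speaking, these are domains that resemble $\R^2$ or $\R^3$ at large
scales and in which every point is close to a wall.

The answer is positive in every periodic medium and negative in general. What
remains true in every medium is a regularity theory for the pressure. The
pressure in \eqref{e-ns} obeys no maximum principle. Nevertheless, its local
averages satisfy large scale versions of the estimates of De Giorgi, Nash and
Moser. This requires neither periodicity of $\Omega$ nor smallness of $u$.

Earlier work deals mainly with two situations, the flat slab and the linear
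Stokes system in periodic media. We review both before stating our results.

\subsection{Flows in a flat slab}
The slab $\R^2\times(0,1)$ carries the Poiseuille flows
\begin{equation}\label{e-pois}
U_j=6x_3(1-x_3)(j_1,j_2,0),\qquad p_j=-12(j_1x_1+j_2x_2),\qquad j\in\R^2 .
\end{equation}
Carrillo, Pan, Zhang and Zhao \cite{CPZZ} proved that solutions with finite
Dirichlet integral in the slab vanish. Tsai \cite{Tsa} replaced this hypothesis
by decay conditions on annuli. Bang, Gui, Wang and Xie treated bounded solutions
by Saint-Venant estimates, in the tradition of Ladyzhenskaya and Solonnikov
\cite{LS}.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{BGWX}}]\label{t-bgwx}
Let $u$ be a bounded smooth solution of \eqref{e-ns} in $\R^2\times(0,1)$.
\begin{enumerate}[(a)]
\item If $u$ is axisymmetric, or if $ru^r$ is bounded in cylindrical
coordinates, then $u=0$.
\item If $\|u\|_\infty<\pi$, then $u$ is a Poiseuille flow.
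\end{enumerate}
\end{theorem}

They leave open whether (b) holds when $\|u\|_\infty$ is not small. Axisymmetric
flows in axisymmetric layers are considered in \cite{HWX}, and forced
perturbations of Poiseuille flow in \cite{LH}.

\subsection{Flows in periodic media}
In a periodically perforated domain the Stokes system homogenizes to Darcy's law
\cite{Tar}. For the Navier--Stokes system with small data one obtains a
nonlinear filtration law \cite{MM}. Shen \cite{She} used the compactness method
of Avellaneda and Lin \cite{AL} to prove large scale regularity and a Liouville
theorem for the Stokes system in periodically perforated space. Large scale
regularity for \eqref{e-ns} near a single rough wall is studied in \cite{HPZ}.
Moser and Struwe \cite{MS} classified the solutions of linear growth of scalar
periodic elliptic equations. Theorem \ref{t-per} below is a counterpart of their
result for \eqref{e-ns}.

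\subsection{Main results}
A porous medium has a \emph{rank} $k$, equal to $2$ for a layer and to $3$ for
perforated space, and its geometry is controlled by a constant $L$. The precise
definitions are in Section \ref{s-media}. We write $x'=(x_1,\dots,x_k)$ and
$\Omega(A)=\{x\in\Omega:x'\in A\}$ for $A\subset\R^k$. The open balls of $\R^k$
are $B(y,r)$, and $B_r=B(0,r)$.

A \emph{flow over} $A$ is a weak solution of \eqref{e-ns} in $\Omega(A)$. Its
\emph{size} is a uniformly local energy norm. In a uniformly Lipschitz domain
every bounded flow has finite size. The \emph{averaged pressure} $\bar p$ is a
function on $\R^k$ obtained by averaging $p$ at the unit scale.

\begin{theorem}\label{t-har}
Let $\Omega$ be a porous medium of rank $k$ and constant $L$, and let $M\ge1$.
\begin{enumerate}[(a)]
\item For every integer $N\ge1$ there is $C=C(L,M,N)$ with the following
property. If $R\ge4L$, if $(u,p)$ is a flow of size at most $M$ over $B(y,2R)$,
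and if $\bar p\ge0$ in $B(y,R)$, then
\begin{equation}\label{e-har}
\sup_{B(y,R/2)}\bar p\le C\Big(\inf_{B(y,R/2)}\bar p+R^{-N}\Big).
\end{equation}
The same holds with $-\bar p$ in place of $\bar p$.
\item There is $\alpha=\alpha(L,M)\in(0,1)$ such that every flow in $\Omega$ of
size at most $M$ with $u\ne0$ satisfies, for some $c>0$ and all large $R$,
\[
\sup_{B_R}\bar p\ge cR^\alpha,\qquad \inf_{B_R}\bar p\le-cR^\alpha,\qquad
\int_{\Omega(B_R)}|u|^2\ge cR^{k-2+2\alpha}.
\]
Thus $u=0$ if $p$ is bounded above or bounded below, or if $u\in L^s(\Omega)$
with $2\le s<k/(1-\alpha)$.
\end{enumerate}
\end{theorem}

Extend $u$ by zero outside $\Omega$. Its \emph{flux} is $F_u=u$ if $k=3$, and
$F_u(y)=\int(u_1,u_2)(y,x_3)\,dx_3$ if $k=2$. Put
\[
m(u)=\inf_{\rho>0}\ \sup_{y\in\R^k}\Big|\frac1{|B_\rho|}\int_{B(y,\rho)}F_u\Big| .
\]
A \emph{stable family of radius} $J$ consists of periodic flows $U_j$ with mean
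flux $j$, $|j|\le J$, that uniformly satisfy the energy stability condition
\eqref{e-stab}.

\begin{theorem}\label{t-per}
Let $\Omega$ be a periodic medium.
\begin{enumerate}[(a)]
\item There is a stable family of some radius $J>0$ with $U_0=0$.
\item Let $(U_j)_{|j|\le J}$ be any stable family. Every flow $u$ in $\Omega$ of
finite size with $m(u)<J$ equals one of the $U_j$.
\end{enumerate}
In particular, a bounded flow that tends to zero at infinity vanishes.
\end{theorem}

The threshold $J$ does not depend on the size of $u$. In the flat slab it can be
made explicit.

\begin{corollary}\label{c-slab}
A bounded solution of \eqref{e-ns} in $\R^2\times(0,1)$ with $m(u)<8$ is a
Poiseuille flow.
\end{corollary}

In the slab $m(u)\le\limsup_{|x|\to\infty}|u(x)|$. Hence the corollary contains
Theorem \ref{t-bgwx}(b) and allows $\|u\|_\infty$ to be arbitrary. We do not
classify flows of large mean flux, so that part of the question in \cite{BGWX}
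remains open.

\begin{theorem}\label{t-ex}
For every $s>2$ there is $h\in C^\infty(\R^2)$, positive and homogeneous of
degree zero outside the unit disc, such that the layer
$\Omega=\{0<x_3<h(x_1,x_2)\}$ carries a smooth solution $u\ne0$ of \eqref{e-ns}
with $u\in L^s(\Omega)$ and $u(x)\to0$ as $|x|\to\infty$.
\end{theorem}

So periodicity cannot be dropped from the last assertion of Theorem \ref{t-per},
and the exponent in Theorem \ref{t-har}(b) must depend on the medium.

There are two obstacles to Theorem \ref{t-har}. First, the Dirichlet integral of
$u$ controls $p$ only in $L^2$, and truncations of $p$ satisfy no evident energy
inequality. Second, no homogenized equation is available, because the medium is
arbitrary and the Reynolds number is large. Saint-Venant arguments give growth
of the energy at some small power of $R$. In rank $3$, however, a bounded
pressure is compatible with energy of order $R$, so a power larger than $1$ is
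needed.

We use instead that the \emph{gradient} of the averaged pressure is controlled
by the Dirichlet integral. The energy inequality then passes to large scale
limits, where it says that the flux and the pressure drop are comparable and
make a uniformly acute angle. Every limit pressure therefore solves some scalar
uniformly elliptic equation, whose coefficients we never need to identify.

\subsection{Guide for the paper}
Section \ref{s-media} contains definitions and examples. Section \ref{s-cacc}
proves a Caccioppoli inequality, and Section \ref{s-lim} describes the large
scale limits. Theorems \ref{t-har}, \ref{t-per} and \ref{t-ex} are proved in
Sections \ref{s-har}, \ref{s-per} and \ref{s-ex}.

\section{Porous media}\label{s-media}

\subsection{Assumptions on the domain}
Functions on $\R^k$ are regarded as functions of $x\in\R^3$ through $x'$, and
vectors of $\R^k$ as vectors of $\R^3$. The mean of $f$ over $D$ is $f_D$.

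\begin{definition}
Let $k\in\{2,3\}$ and $L\ge2$. Let $\Omega\subset\R^3$ be open, with
$\Omega\subset\{|x_3|<L\}$ if $k=2$. We call $\Omega$ a \emph{porous medium of
rank $k$ and constant $L$} if for each $z\in\Z^k$ there is an open set $D_z$,
called a cell, with $\Omega(z+(-2,2)^k)\subset D_z\subset\Omega(B(z,L))$ and
such that:
\begin{itemize}
\item[(V)] $|\Omega(z+(-1,1)^k)|\ge1/L$;
\item[(S)] $\|v\|_{L^4(D_z)}\le L\|\nabla v\|_{L^2(D_z)}$ for all
$v\in C_c^\infty(\Omega)$;
\item[(N)] for all $f\in L^2(D_z)$,
\[
\|f-f_{D_z}\|_{L^2(D_z)}\le L\sup\Big\{\int f\dv v:\ v\in C_c^\infty(D_z)^3,\
\|\nabla v\|_2\le1\Big\}.
\]
\end{itemize}
\end{definition}

\begin{example}
Suppose that the cells are John domains with uniform constants. Then (N) holds
by \cite{ADM}. Suppose also that each cell contains $\Omega\cap B$ for a ball
$B\subset\R^3$ of radius at most $1$, with $|B\cap\Omega|$ and
$|B\setminus\Omega|$ bounded below. Then (S) follows from the
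Sobolev--Poincar\'e inequalities on $D_z$ and on $B$. This gives the following
porous media.
\begin{itemize}
\item Layers $\{g_1(x')<x_3<g_2(x')\}$, where $g_1,g_2$ are bounded Lipschitz
functions and $\inf(g_2-g_1)>0$.
\item After a dilation, the complement in $\R^3$ of a family of equal closed
balls with gaps bounded below and relatively dense centers.
\item \emph{Periodic media}, that is, connected nonempty open sets
$\Omega\ne\R^3$ with Lipschitz boundary, invariant under $\Z^k$, and bounded in
$x_3$ if $k=2$. Here we take for $D_0$ a connected finite union of balls and
boundary charts, and $D_z=D_0+z$.
\end{itemize}
\end{example}

\subsection{Flows and their differences}
Let $O\subset\R^k$ be open. A \emph{pair over} $O$ is a pair $(w,q)$ on
$\Omega(O)$ with $\dv w=0$ such that $\eta w\in H^1_0(\Omega)^3$ and
$\eta q\in L^2(\Omega)$ for all $\eta\in C_c^\infty(O)$. We set
\[
E_w(A)=\int_{\Omega(A)}|\nabla w|^2 .
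\]
The \emph{averaged pressure} is defined by $\bar q(z)=q_{D_z}$ at the points
$z\in\Z^k$ with $B(z,L)\Subset O$, and by multilinear interpolation on unit
cubes. For $\eta\in C_c^\infty(O)$ we have
$\int F_w\cdot\nabla\eta=\int_\Omega\dv(\eta w)=0$. Thus
\begin{equation}\label{e-div}
\dv F_w=0\quad\text{in }O.
\end{equation}

A \emph{flow over} $O$ is a pair $(u,p)$ over $O$ that solves \eqref{e-ns} in
the sense of distributions in $\Omega(O)$. If $O=\R^k$ we speak of a flow in
$\Omega$. Its \emph{size} is
\[
\sup_z\big(\|u\|_{L^4(D_z\cap\Omega(O))}+\|\nabla u\|_{L^2(D_z\cap\Omega(O))}\big).
\]

\begin{remark}\label{r-bdd}
If $\partial\Omega$ is uniformly Lipschitz, a flow in $\Omega$ with
$u\in L^\infty$ has finite size. This is the argument of Giaquinta and Modica
\cite{GM}. Let $\omega_t$, $\rho\le t\le2\rho$, be concentric interior balls or
boundary charts of a fixed small size, and let
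$g(t)=\int_{\omega_t}|\nabla u|^2$. Inequality (N) holds uniformly on the
$\omega_t$, so $\|p-p_{\omega_t}\|_{L^2(\omega_t)}\le C(g(t)^{1/2}+1)$. Testing
\eqref{e-ns} with a cutoff of $u$ gives $g(r)\le\frac12g(t)+C(t-r)^{-2}$ for
$r<t$. Iteration yields $g(\rho)\le C$.
\end{remark}

\begin{definition}
Let $M\ge1$. A field $U$ on $\Omega$ is \emph{$M$-stable} if
$\|U\|_{L^4(D_z)}\le M$ for all $z$ and, for all $v\in H_0^1(\Omega)^3$,
\begin{equation}\label{e-stab}
\int|\nabla v|^2-\int(v\cdot\nabla v)\cdot U+M\int(\dv v)^2\ge\frac1M\int|\nabla v|^2 .
\end{equation}
We denote by $\cS(O)$ the set of pairs $(w,q)$ over $O$ that satisfy
\begin{equation}\label{e-lin}
\int\nabla w:\nabla\varphi+(b\cdot\nabla w)\cdot\varphi
-(w\cdot\nabla\varphi)\cdot U-q\dv\varphi=0,\qquad \varphi\in C_c^\infty(\Omega(O))^3,
\end{equation}
for some $M$-stable $U$ and some divergence free $b$ on $\Omega(O)$ with
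$\|b\|_{L^4(D_z\cap\Omega(O))}\le M$ for all $z$.
\end{definition}

Condition \eqref{e-stab} is the Reynolds--Orr energy criterion, with
incompressibility imposed by a penalty. The field $U=0$ is $M$-stable.

Suppose that $(u,p)$ is a flow over $O$ with
$\|u\|_{L^4(D_z\cap\Omega(O))}\le M$ for all $z$, and that $(U,p')$ is a flow in
$\Omega$ with $U$ $M$-stable. Then $(u-U,p-p')\in\cS(O)$, with $b=u$. In
particular $(u,p)\in\cS(O)$. Since \eqref{e-lin} is linear, $\cS(O)$ is closed
under multiplication by real numbers and under adding constants to $q$.

In Sections \ref{s-cacc}--\ref{s-per}, constants depend only on $L$ and $M$
unless stated otherwise.

\section{Caccioppoli inequality}\label{s-cacc}

The result of this section bounds the energy by the averaged pressure or by the
flux, up to an error of arbitrarily high order.

\begin{prop}\label{p-cacc}
For every integer $N\ge1$ there is $C_N$ such that, for $r\ge4NL$, $c\in\R$ and
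$(w,q)\in\cS(B(y,3r))$,
\[
E_w(B(y,r))\le C_N\min\Big\{\frac1{r^2}\int_{B(y,2r)}|\bar q-c|^2,\
\int_{B(y,2r)}|F_w|^2\Big\}+\frac{C_N}{r^N}E_w(B(y,2r)).
\]
\end{prop}

We start with estimates at the unit scale. Let $A^+$ be the open
$2L$-neighborhood of $A\subset\R^k$.

\begin{lemma}\label{l-loc}
If $(w,q)\in\cS(O)$ and $A^+\Subset O$, then each of the quantities
\[
\int_{\Omega(A)}(1+|b|+|U|)|w|^2,\quad\int_{\Omega(A)}|q-\bar q|^2,\quad
\int_A\big(|F_w|^2+|\nabla\bar q|^2\big),\quad\|\nabla\bar q\|^2_{L^\infty(A)}
\]
is at most $CE_w(A^+)$.
\end{lemma}

\begin{proof}
Let $Q$ be a closed unit lattice cube that meets $A$, let $z$ be a vertex of
$Q$, and put $e(z)=\|\nabla w\|_{L^2(D_z)}$. By (S),
$\|w\|_{L^4(D_z)}\le Le(z)$. For $\varphi\in C_c^\infty(D_z)^3$, equation
\eqref{e-lin}, H\"older's inequality and (S) give
$|\int q\dv\varphi|\le Ce(z)\|\nabla\varphi\|_2$. Hence, by (N),
\begin{equation}\label{e-cell}
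\|q-\bar q(z)\|_{L^2(D_z)}\le Ce(z).
\end{equation}
If $z'$ is another vertex of $Q$, both $D_z$ and $D_{z'}$ contain
$\Omega(z+(-1,1)^k)$. By (V) and \eqref{e-cell},
$|\bar q(z)-\bar q(z')|\le C(e(z)+e(z'))$. Since $\Omega(Q)\subset D_z$, each of
the four quantities, with $Q$ in place of $A$, is at most
\begin{equation}\label{e-cube}
C\sum_{z\in Q\cap\Z^k}e(z)^2 .
\end{equation}
The cells involved lie in $\Omega(A^+)$ and have bounded overlap. Summing over
$Q$ proves the lemma.
\end{proof}

\begin{lemma}[Energy inequality]\label{l-en}
There is $K\ge1$ with the following property. Let $(w,q)\in\cS(O)$. Let $\eta$ be
smooth on $\R^k$ with support $A$, where $A^+\Subset O$, $|\eta|\le1$ and
$|\nabla\eta|\le\varepsilon\le1$. Then
\begin{equation}\label{e-en}
\int_\Omega\eta^2|\nabla w|^2+\int_{\R^k}\eta^2\big(|F_w|^2+|\nabla\bar q|^2\big)
\le K\int_{\R^k}\bar q\,F_w\cdot\nabla(\eta^2)+C\varepsilon E_w(A^+).
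\end{equation}
\end{lemma}

\begin{proof}
Put $v=\eta w$ and $I=\int\bar q\,F_w\cdot\nabla(\eta^2)$. By density we may
take $\varphi=\eta^2w$ in \eqref{e-lin}. Also $\int(b\cdot\nabla v)\cdot v=0$,
because $\dv b=0$. We obtain
\begin{multline*}
\int|\nabla v|^2-\int(v\cdot\nabla v)\cdot U=\int q\,w\cdot\nabla(\eta^2)\\
+\int\Big(|\nabla\eta|^2|w|^2+\eta(b\cdot\nabla\eta)|w|^2
+\eta(w\cdot\nabla\eta)(w\cdot U)\Big).
\end{multline*}
By Lemma \ref{l-loc}, the right side differs from $I$ by at most
$C\varepsilon E_w(A^+)$. We have $\dv v=w\cdot\nabla\eta$ and
$\eta^2|\nabla w|^2\le2|\nabla v|^2+2|\nabla\eta|^2|w|^2$. Therefore
\eqref{e-stab} gives
\[
\int\eta^2|\nabla w|^2\le2MI+C\varepsilon E_w(A^+).
\]
If $z$ is a vertex of a unit cube $Q$, then
$\sup_Q\eta^2\le\eta^2+C\varepsilon$ on $D_z$. Multiplying the bound
\eqref{e-cube} by $\sup_Q\eta^2$ and summing over $Q$, we get
\[
\int\eta^2\big(|F_w|^2+|\nabla\bar q|^2\big)\le C'\int\eta^2|\nabla w|^2
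+C\varepsilon E_w(A^+).
\]
The last two displays give \eqref{e-en} with $K=2M(1+C')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-cacc}]
By \eqref{e-div},
\[
I=2\int(\bar q-c)\eta F_w\cdot\nabla\eta=-\int\eta^2F_w\cdot\nabla\bar q .
\]
Apply Young's inequality to either expression and absorb one term in the left
side of \eqref{e-en}. This gives
\[
\int\eta^2|\nabla w|^2\le K^2\min\Big\{\int|\bar q-c|^2|\nabla\eta|^2,\
\int\eta^2|F_w|^2\Big\}+C\varepsilon E_w(A^+).
\]
Let $\rho_l=r+lr/N$. For $0\le l<N$ choose $\eta$ equal to $1$ on $B(y,\rho_l)$
and supported in $B(y,\rho_l+r/(2N))$, with $\varepsilon=4N/r$. Then
$A^+\subset B(y,\rho_{l+1})$. Substituting the $N$ resulting inequalities into
one another finishes the proof.
\end{proof}

\section{Large scale limits}\label{s-lim}

We show here that, at large scales, members of $\cS$ converge to solutions of
scalar elliptic equations. The constant $K$ is that of Lemma \ref{l-en}.

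\begin{definition}
A pair $(P,F)\in H^1_{\rm loc}(O)\times L^2_{\rm loc}(O)^k$ is \emph{elliptic}
if $\dv F=0$ and
\begin{equation}\label{e-ell}
|F|^2+|\nabla P|^2\le-K\,F\cdot\nabla P\quad\text{almost everywhere.}
\end{equation}
\end{definition}

Let $O$ be connected, $y_i\in\R^k$ and $R_i\to\infty$. Consider pairs
$(w_i,q_i)$, in media that may depend on $i$ but have the same $k$ and $L$. We
rescale them by
\begin{equation}\label{e-resc}
P_i(y)=R_i^{-1}\bar q_i(y_i+R_iy),\qquad F_i(y)=F_{w_i}(y_i+R_iy).
\end{equation}
We call $(P,F)$ a \emph{limit} of the sequence if, along a subsequence and after
adding constants to the $q_i$, we have $P_i\rightharpoonup P$ in
$H^1_{\rm loc}(O)$ and $F_i\rightharpoonup F$ in $L^2_{\rm loc}(O)$. By
Rellich's theorem, $P_i\to P$ in $L^2_{\rm loc}(O)$.

\begin{prop}\label{p-lim}
Suppose that for every open $O'\Subset O$ we have $(w_i,q_i)\in\cS(y_i+R_iO')$
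for large $i$ and $E_{w_i}(y_i+R_iO')=O(R_i^k)$. Then a limit exists, and every
limit $(P,F)$ is elliptic. If $E_{w_i}(y_i+R_iO)\le R_i^k$, then
$\|\nabla P\|_{L^2(O)}\le C$.
\end{prop}

\begin{proof}
Existence and the last assertion follow from Lemma \ref{l-loc}, and $\dv F=0$
follows from \eqref{e-div}. The rest is the div--curl argument of Murat and
Tartar \cite{Mur}. Fix $\eta\in C_c^\infty(O)$ with $|\eta|\le1$. Apply
\eqref{e-en} to $\eta((\cdot-y_i)/R_i)$ and divide by $R_i^k$:
\[
\int\eta^2\big(|F_i|^2+|\nabla P_i|^2\big)\le K\int P_iF_i\cdot\nabla(\eta^2)+O(1/R_i).
\]
The left side is weakly lower semicontinuous. Since $P_i$ converges strongly,
the right side tends to
$K\int PF\cdot\nabla(\eta^2)=-K\int\eta^2F\cdot\nabla P$. As $\eta$ is
arbitrary, \eqref{e-ell} follows.
\end{proof}

Elliptic pairs are the quasiharmonic fields of Iwaniec and Sbordone \cite{IS},
and they solve linear equations. Indeed, put $g=\nabla P$ and
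\[
\mathbf A=\mathrm{Id}-\frac{g\otimes g}{|g|^2}-\frac{F\otimes F}{F\cdot g}
\quad\text{where }g\ne0,\qquad \mathbf A=\mathrm{Id}\quad\text{elsewhere.}
\]
Then $\mathbf Ag=-F$ and $0\le\mathbf A\le(1+K)\mathrm{Id}$. Where $g\ne0$ we
have $\det\mathbf A=-F\cdot g/|g|^2\ge1/K$. Hence $\dv(\mathbf A\nabla P)=0$,
with ellipticity depending only on $K$.

By the theorems of De Giorgi, Nash and Moser \cite[Theorems 8.20 and 8.24]{GT},
there are $\beta\in(0,1)$ and $C_H$ such that every elliptic pair in $B_1$
satisfies
\begin{equation}\label{e-dgnm}
\|P\|_{C^\beta(B_{1/2})}\le C\|P\|_{L^2(B_1)},\qquad
\sup_{B_{1/2}}P\le C_H\inf_{B_{1/2}}P\quad\text{if }P\ge0 .
\end{equation}
These estimates are scale invariant. In particular, if $(P,F)$ is elliptic in
$\R^k$ and $P$ is bounded, then $P$ is constant.

\begin{lemma}\label{l-mono}
Let $\zeta$ be a map from a subset of $\R^k$ to $\R^k$ such that
\begin{equation}\label{e-mono}
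|j-j'|^2+|\zeta(j)-\zeta(j')|^2\le-K(j-j')\cdot(\zeta(j)-\zeta(j')).
\end{equation}
Let $P\in H^1_{\rm loc}(O)$ and $F\in L^2_{\rm loc}(O)^k$ satisfy $\dv F=0$ and
$\nabla P=\zeta(F)$.
\begin{enumerate}[(a)]
\item If $O=B_1$, then $\|\nabla P\|_{C^\beta(B_{1/4})}\le C\|\nabla P\|_{L^2(B_1)}$,
and $F$ is continuous in $B_{1/4}$.
\item If $O=\R^k$ and $\nabla P$ is bounded, then $\nabla P$ and $F$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e-mono}, the pair $(P(\cdot+\tau)-P,\,F(\cdot+\tau)-F)$ is elliptic
wherever it is defined. In case (a), apply \eqref{e-dgnm} to it in $B_{1/2}$,
divide by $|\tau|$ and let $\tau\to0$. In case (b), $P(\cdot+\tau)-P$ is bounded
and hence constant for each $\tau$. The assertions about $F$ follow from
$|j-j'|\le K|\zeta(j)-\zeta(j')|$.
\end{proof}

\section{Harnack inequality}\label{s-har}

In this section we prove Theorem \ref{t-har} with $\alpha=\beta/2$.

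\subsection{Decay of the energy}

\begin{prop}\label{p-sv}
Let $(w,q)\in\cS(B(y,R))$. For $1\le r\le R$,
\begin{equation}\label{e-sv}
E_w(B(y,r))\le C(r/R)^{k-2+2\alpha}E_w(B(y,R)).
\end{equation}
If $R\ge16L$ and $y_1,y_2\in B(y,R/4)$, then
\begin{equation}\label{e-hol}
|\bar q(y_1)-\bar q(y_2)|^2\le C\big(|y_1-y_2|/R\big)^{2\alpha}R^{2-k}E_w(B(y,R)).
\end{equation}
\end{prop}

\begin{proof}
We claim that there are $\theta\in(0,1/8)$ and $R_0$ such that
\begin{equation}\label{e-step}
E_w(B(y,\theta R))\le\theta^{k-2+\beta}E_w(B(y,R))\qquad\text{whenever }R\ge R_0 .
\end{equation}
Fix $\theta$, and suppose that \eqref{e-step} fails along a sequence with
$R_i\to\infty$. Normalize so that $E_{w_i}(B(y_i,R_i))=R_i^k$, and let $(P,F)$
be a limit in $B_1$. By Proposition \ref{p-lim}, the Poincar\'e inequality and
\eqref{e-dgnm}, we have $|P-P(0)|\le C\theta^\beta$ in $B_{2\theta}$.
Proposition \ref{p-cacc} with $N=1$ gives
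\[
\theta^{k-2+\beta}\le\limsup_i\frac{E_{w_i}(B(y_i,\theta R_i))}{R_i^k}
\le\frac C{\theta^2}\int_{B_{2\theta}}|P-P(0)|^2\le C\theta^{k-2+2\beta}.
\]
The last constant does not depend on $\theta$, so this is false for small
$\theta$. This proves \eqref{e-step}, and iteration gives \eqref{e-sv}.

Lemma \ref{l-loc} and \eqref{e-sv} now yield
\[
\int_{B(\tilde y,r)}|\nabla\bar q|^2\le C(r/R)^{k-2+2\alpha}E_w(B(y,R)),
\qquad \tilde y\in B(y,R/2),\quad 0<r\le R/4 .
\]
For $r<1$ we use here the $L^\infty$ bound in Lemma \ref{l-loc}. Morrey's
Dirichlet growth theorem \cite[Theorem 7.19]{GT} gives \eqref{e-hol}.
\end{proof}

\subsection{Positive pressures}

\begin{proof}[Proof of Theorem \ref{t-har}(a)]
We use only that $(u,p)\in\cS(B(y,2R))$ and that $\nabla u$ has $L^2$ norm at
most $M$ on each cell. Both facts also hold for $(-u,-p)$, so the statement for
$-\bar p$ has the same proof. By Lemma \ref{l-loc},
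\begin{equation}\label{e-lip}
|\nabla\bar p|\le C\quad\text{in }B(y,R).
\end{equation}
Suppose that \eqref{e-har} fails. Then there are flows $(u_i,p_i)$ over balls
$B(c_i,2R_i)$, with $\bar p_i\ge0$ in $B(c_i,R_i)$, such that
\begin{equation}\label{e-contra}
S_i:=\sup_{B(c_i,R_i/2)}\bar p_i\ge i\Big(\inf_{B(c_i,R_i/2)}\bar p_i+R_i^{-N}\Big).
\end{equation}
By \eqref{e-lip}, we have $R_i\to\infty$ and
$\bar p_i\le S_i+CR_i\le CR_i^{N+1}S_i$ in $B(c_i,R_i)$.

Fix $\gamma\ge2N+2$ with $2^\gamma>C_H$. Constants below may depend on $N$. Let
$d_i(y)=R_i-|y-c_i|$, and let $y_i$ maximize $d_i^\gamma\bar p_i$ over the
closure of $B(c_i,R_i)$. Put $r_i=d_i(y_i)$ and $\mu_i=\bar p_i(y_i)$. Then
$r_i^\gamma\mu_i\ge(R_i/2)^\gamma S_i$. It follows that
\begin{equation}\label{e-pick}
r_i\ge cR_i^{1/2},\qquad \mu_i\ge cR_i^{-N}\ge cr_i^{-2N}.
\end{equation}

Let $(w_i,q_i)=(r_i/\mu_i)(u_i,p_i)$, and rescale as in \eqref{e-resc} with
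center $y_i$ and radius $r_i$. Thus $P_i(y)=\bar p_i(y_i+r_iy)/\mu_i$. The ball
$B(c_i,R_i)$ becomes a ball $O_i$ that contains $0$ at distance $1$ from its
boundary. By the choice of $y_i$,
\begin{equation}\label{e-barrier}
P_i(0)=1,\qquad 0\le P_i\le\operatorname{dist}(\cdot,\partial O_i)^{-\gamma}
\quad\text{in }O_i .
\end{equation}
Along a subsequence, the $O_i$ converge to a set $O$ that is a ball or a
half-space.

Let $B$ be a ball such that the concentric ball $3B$ satisfies $3B\Subset O$. By
\eqref{e-pick}, $E_{w_i}(y_i+r_i(2B))=O(r_i^{k+4N+2})$. Proposition
\ref{p-cacc}, with $4N+2$ in place of $N$, and \eqref{e-barrier} improve this to
$E_{w_i}(y_i+r_iB)=O(r_i^k)$. Hence Proposition \ref{p-lim} applies. By
\eqref{e-hol} the $P_i$ are locally equicontinuous. So a subsequence converges
locally uniformly in $O$ to the first component $P$ of an elliptic pair, and $P$
satisfies \eqref{e-barrier} in $O$.

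Suppose that $O$ is a half-space, with inner unit normal $\nu$. Then
$B(\nu,2)\subset O$, and \eqref{e-dgnm} gives
\[
1=P(0)\le C_HP(\nu)\le C_H2^{-\gamma}<1,
\]
which is absurd. So $O$ is a ball. By \eqref{e-dgnm}, $P>0$ in $O$. Hence, for
large $i$, the $P_i$ lie between two fixed positive constants on the concentric
ball $\frac12O_i$. This contradicts \eqref{e-contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-har}(b)]
If $u\ne0$, then $\nabla u\ne0$ by (S). So \eqref{e-sv} gives
$E_u(B_{R/4})\ge cR^{k-2+2\alpha}$ for large $R$, with $c>0$ depending on $u$.
Since $E_u(B_R)\le CR^k$, Proposition \ref{p-cacc} with $N=k$ gives
\[
E_u(B_{R/4})\le C\min\Big\{R^{k-2}\big(\osc_{B_{R/2}}\bar p\big)^2,\
\int_{\Omega(B_R)}|u|^2\Big\}+C .
\]
This proves the bound for $\int|u|^2$, and also
$\osc_{B_{R/2}}\bar p\ge cR^\alpha$. Part (a), applied to
$\bar p-\inf_{B_R}\bar p$ and to $\sup_{B_R}\bar p-\bar p$, gives
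\[
\osc_{B_{R/2}}\bar p\le C\min\Big\{\bar p(0)-\inf_{B_R}\bar p,\
\sup_{B_R}\bar p-\bar p(0)\Big\}+C .
\]
The two bounds for the pressure follow. Finally, if $u\in L^s$ with $s\ge2$,
then $\int_{\Omega(B_R)}|u|^2=O(R^{k-2k/s})$. This forces $s\ge k/(1-\alpha)$.
\end{proof}

\section{Flows in periodic media}\label{s-per}

In this section $\Omega$ is a periodic medium, and we prove Theorem \ref{t-per}
and Corollary \ref{c-slab}.

\subsection{Periodic flows}
Let $(U,p)$ be a flow in $\Omega$ with $U$ periodic. Since $\nabla p$ is
periodic and $\Omega$ is connected, there is $\xi\in\R^k$ such that
$p-\xi\cdot x'$ is periodic. Then $\bar p$ is affine with gradient $\xi$. The
\emph{mean flux} of $U$ is $\int_{[0,1]^k}F_U$.

A \emph{stable family of radius} $J$ is a family of such flows $(U_j,p_j)$,
$|j|\le J$, where $U_j$ has mean flux $j$ and all the $U_j$ are $M$-stable for
the same $M$. We write $\xi(j)=\nabla\bar p_j$.

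\begin{lemma}\label{l-two}
Let $U,U'$ be $M$-stable periodic flows with mean fluxes $j,j'$ and mean
pressure gradients $\xi,\xi'$. Then
\[
|j-j'|^2+|\xi-\xi'|^2\le-K(j-j')\cdot(\xi-\xi'),
\]
and $E_{U-U'}(B_r)\le Cr^k|j-j'|^2$ for $r\ge1$.
\end{lemma}

\begin{proof}
The difference of the two flows belongs to $\cS(\R^k)$, and its limit is
$((\xi-\xi')\cdot y,\ j-j')$. Proposition \ref{p-lim} gives the first
inequality. Divide the inequality of Proposition \ref{p-cacc} by $r^k$ and let
$r\to\infty$. This shows that the energy of $U-U'$ per period is at most
$C|\xi-\xi'|^2\le C|j-j'|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-per}(a)]
Let $Y=\Omega/\Z^k$, and let $V$ be the space of divergence free fields in
$H^1_0(Y)^3$. For small $\xi$, the contraction principle gives $U\in V$ with
$\|\nabla U\|_{L^2(Y)}\le C|\xi|$ and
\[
\int_Y\nabla U:\nabla\varphi=\int_Y(U\cdot\nabla\varphi)\cdot U-\xi\cdot\varphi,
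\qquad\varphi\in V .
\]
De Rham's theorem on the Lipschitz domain $Y$ provides a periodic $\pi\in L^2(Y)$
such that $(U,\xi\cdot x'+\pi)$ is a flow. By (S),
$|\int(v\cdot\nabla v)\cdot U|\le C|\xi|\int|\nabla v|^2$ for
$v\in H_0^1(\Omega)^3$. So $U$ is $2$-stable for small $\xi$. By Lemma
\ref{l-two}, the map from $\xi$ to the mean flux is continuous and injective,
and it sends $0$ to $0$. By invariance of domain, its image contains a closed
ball centered at $0$.
\end{proof}

\subsection{Approximation by periodic flows}
Fix a stable family of radius $J$ and a flow $(u,p)$ in $\Omega$ of finite size.
Enlarge $M$ so that the size is at most $M$. Then
\begin{equation}\label{e-diff}
(u-U_j,\,p-p_j)\in\cS(\R^k)\qquad\text{for all }|j|\le J .
\end{equation}
By Lemma \ref{l-two}, the map $j\mapsto\xi(j)$ satisfies \eqref{e-mono} and is
$K$-Lipschitz. Put
\[
X(R,j)=\big(R^{-k}E_{u-U_j}(B_R)\big)^{1/2}.
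\]
The next lemma follows the scheme of \cite{AL}. We identify the limit equation
by Minty's monotonicity argument \cite{Min}, so no differentiability of
$j\mapsto U_j$ is needed.

\begin{lemma}\label{l-exc}
Let $J'<J$. There are $\theta\in(0,1/8)$ and $C_1,\varepsilon_0,R_0>0$ with the
following property. If $|j|\le J'$, $R\ge R_0$ and $X(R,j)\le\varepsilon_0$,
then some $j'$ with $|j'|\le J$ satisfies
\[
|j'-j|\le C_1X(R,j),\qquad X(\theta R,j')\le\tfrac12X(R,j).
\]
Here $\varepsilon_0$ and $R_0$ may depend on all the data.
\end{lemma}

\begin{proof}
The constants $\theta$ and $C_1$ will be chosen in terms of $L$ and $M$. Suppose
that no $\varepsilon_0,R_0$ exist. Then the conclusion fails for some
$|j_i|\le J'$ and $R_i\to\infty$ with $0<\varepsilon_i:=X(R_i,j_i)\to0$. Let
$(P,F)$ be a limit in $B_1$ of $\varepsilon_i^{-1}(u-U_{j_i},p-p_{j_i})$, with
$y_i=0$. By Proposition \ref{p-lim}, $\|\nabla P\|_{L^2(B_1)}\le C$.

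The maps $t\mapsto\varepsilon_i^{-1}(\xi(j_i+\varepsilon_it)-\xi(j_i))$ are
defined on balls that exhaust $\R^k$. They vanish at $0$ and satisfy
\eqref{e-mono}. Along a subsequence they converge locally uniformly to a map
$\zeta$ with the same two properties.

Fix $t\in\R^k$. The periodic fields
$\varepsilon_i^{-1}(U_{j_i+\varepsilon_it}-U_{j_i})$ have mean flux $t$. By
Lemma \ref{l-two}, their energy per period is bounded. So their rescaled fluxes
converge weakly to $t$. Consequently the pairs
\begin{equation}\label{e-shift}
\varepsilon_i^{-1}\big(u-U_{j_i+\varepsilon_it},\ p-p_{j_i+\varepsilon_it}\big)
\end{equation}
have the limit $(P-\zeta(t)\cdot y,\ F-t)$. By \eqref{e-diff} and Proposition
\ref{p-lim},
\[
|F-t|^2+|\nabla P-\zeta(t)|^2\le-K(F-t)\cdot(\nabla P-\zeta(t))\quad\text{a.e.}
\]
At almost every $y$ this holds for all rational $t$, and hence for all $t$.
Taking $t=F(y)$ gives $\nabla P=\zeta(F)$.

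Lemma \ref{l-mono}(a) now applies. Let $t=F(0)$. Then $\zeta(t)=\nabla P(0)$ and
$|t|\le K|\nabla P(0)|\le C_1$, which defines $C_1$. Proposition \ref{p-cacc}
for the pairs \eqref{e-shift} gives
\[
\limsup_i\frac{X(\theta R_i,j_i+\varepsilon_it)^2}{\varepsilon_i^2}
\le\frac C{\theta^{k+2}}\int_{B_{2\theta}}|P-P(0)-\nabla P(0)\cdot y|^2
\le C_2\theta^{2\beta}.
\]
Choose $\theta$ so that $C_2\theta^{2\beta}<1/4$. Then $j'=j_i+\varepsilon_it$
satisfies the conclusion for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-per}(b)]
Let $(P,F)$ be a limit in $\R^k$ of the fixed pair $(u,p)$, with $y_i=0$ and
some $R_i\to\infty$. Averaging $F_u$ over balls of a fixed radius does not
change the weak limit $F$. Hence $|F|\le m(u)<J$.

By \eqref{e-diff} and Proposition \ref{p-lim}, the pair
$(P-\xi(j)\cdot y,\ F-j)$ is elliptic for every $|j|\le J$. As in the last
proof, this gives $\nabla P=\xi(F)$. By Lemma \ref{l-mono}(b), $F$ is a constant
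$j_*$ and $P-\xi(j_*)\cdot y$ is constant. Proposition \ref{p-cacc} then yields
\[
X_i:=X(R_i,j_*)\to0 .
\]

Fix $J'\in(|j_*|,J)$ and $r\ge\max(R_0,1)$. Let $i$ be so large that $R_i\ge r$,
$X_i\le\varepsilon_0$ and $2C_1X_i\le J'-|j_*|$. Starting from $j^0=j_*$,
repeated use of Lemma \ref{l-exc} gives vectors $j^l$ with
\[
X(\theta^lR_i,j^l)\le2^{-l}X_i,\qquad |j^l-j_*|\le2(1-2^{-l})C_1X_i ,
\]
as long as $\theta^lR_i\ge r$. Take the largest such $l$, so that
$\theta^lR_i<r/\theta$. By Lemma \ref{l-two},
\[
E_{u-U_{j_*}}(B_r)\le2E_{u-U_{j^l}}(B_{\theta^lR_i})+2E_{U_{j^l}-U_{j_*}}(B_r)
\le Cr^kX_i^2 .
\]
Letting $i\to\infty$ and then $r\to\infty$, we conclude that $u=U_{j_*}$.

Finally, let $u$ be bounded and tend to zero at infinity. Then $m(u)=0$, and $u$
has finite size by Remark \ref{r-bdd}. So $u$ is periodic, and therefore zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-slab}]
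It suffices to show that the flows \eqref{e-pois} form a stable family of any
radius $J<8$. The flux of $U_j$ is $j$. If $f(0)=0$ and $t\le1/2$, then
$f(t)^2\le t\int_0^{1/2}|f'|^2$. Since $\int_0^{1/2}(1-2t)t\,dt=1/24$, symmetry
gives
\[
\int_0^1|1-2t|f^2\le\frac1{24}\int_0^1|f'|^2,\qquad f\in H^1_0(0,1).
\]
Also $|(v\cdot\nabla U_j)\cdot v|\le3|j|\,|1-2x_3|\,|v|^2$. Integrating by
parts, we obtain for $v\in H_0^1(\Omega)^3$
\[
\int(v\cdot\nabla v)\cdot U_j=-\int(v\cdot\nabla U_j)\cdot v-\int(\dv v)\,v\cdot U_j
\le\frac J8\|\nabla v\|_2^2+C\|\dv v\|_2\|\nabla v\|_2 ,
\]
with an absolute constant $C$. Young's inequality gives \eqref{e-stab} for a
large $M=M(J)$.
\end{proof}

\section{A layer without the Liouville property}\label{s-ex}

In this section we prove Theorem \ref{t-ex}. We may assume $2<s\le4$, since the
solution will be bounded. Constants may depend on the layer.

We first construct a decaying solution of the Stokes system and then perturb it.
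The model is a scalar equation with slowly growing solutions, of the kind
studied by Piccinini and Spagnolo \cite{PS}. We transplant one such solution to
the layer by a three circles argument, as Ding \cite{Din} did for harmonic
functions on manifolds.

\subsection{The limit equation}
In polar coordinates $(r,\phi)$, let $a=e^{\lambda\cos2\phi}$. Let
$0<\gamma_1^2\le\gamma_2^2\le\cdots$ be the nonzero eigenvalues of the operator
$g\mapsto-a^{-1}(ag')'$ on the circle, with $\gamma_n>0$ and orthogonal
eigenfunctions $g_n$. Since $\int a\cos\phi\,d\phi=0$,
\[
\gamma_1^2\le\frac{\int a\sin^2\phi\,d\phi}{\int a\cos^2\phi\,d\phi}\longrightarrow0
\qquad(\lambda\to\infty).
\]
We can therefore fix $\lambda$, $\gamma$ and $\sigma>0$ such that
\begin{equation}\label{e-gam}
\gamma>\gamma_1,\qquad\gamma\notin\{\gamma_n\},\qquad s(1-\gamma-\sigma)>2 .
\end{equation}
By separation of variables, an $H^1$ solution of $\dv(a\nabla P)=0$ in $B_1$ is
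a constant plus a series in the functions $r^{\gamma_n}g_n$. Hence
\begin{equation}\label{e-modes}
\int_{B_r}a|\nabla P|^2=\sum_nc_nr^{2\gamma_n}\quad(0<r\le1),\qquad c_n\ge0 .
\end{equation}

Choose a smooth positive $h$ with $h^3=12a$ outside $B_1$. Let
$\Omega=\{0<x_3<h(x')\}$, with cells $D_z=\Omega(z+(-2,2)^2)$. A \emph{Stokes
pair} is a solution of \eqref{e-lin} with $b=U=0$. For $\eta\in C_c^\infty(O)$,
a Stokes pair over $O$ satisfies
\begin{equation}\label{e-id}
\int\eta|\nabla w|^2=\int q\,w\cdot\nabla\eta-\int(\nabla\eta\cdot\nabla w)\cdot w .
\end{equation}
The next lemma is a form of Reynolds' lubrication equation.

\begin{lemma}\label{l-rey}
Let $O$ be $B_1$ or $\R^2$, let $f\in C_c^\infty(\R^2)^2$, and let
$R_i\to\infty$. Let $(w_i,q_i)$ be pairs over $y_i+R_iO$ with
\[
-\Delta w_i+\nabla q_i=f\big((x'-y_i)/R_i\big),\qquad E_{w_i}(y_i+R_iO)=O(R_i^2).
\]
Assume that $h(y_i+R_i\,\cdot)^3/12\to a_\infty$ in
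$C^1_{\rm loc}(O\setminus\{0\})$. Then there is a limit $(P,F)$ with
$F,\nabla P\in L^2(O)$ and
\[
\dv F=0,\qquad F=a_\infty(f-\nabla P).
\]
For every disc $B\Subset O\setminus\supp f$ we have, along the same subsequence,
\[
R_i^{-2}E_{w_i}(y_i+R_iB)\to\int_Ba_\infty|\nabla P|^2 .
\]
\end{lemma}

\begin{proof}
Estimate \eqref{e-cell} remains true if the $L^2(D_z)$ norm of the force is
added to $e(z)$. So the proof of Lemma \ref{l-loc} gives a limit with
$F,\nabla P\in L^2(O)$. It also shows that $q_i-\bar q_i$ has $L^2$ norm
$O(R_i)$ over $y_i+R_iO'$ for $O'\Subset O$. By \eqref{e-div}, $\dv F=0$.

Let $\psi\in C_c^\infty(O\setminus\{0\})^2$. Test the equation with the
horizontal field
\[
v_i=x_3\big(h(x')-x_3\big)\,\psi\big((x'-y_i)/R_i\big).
\]
Its horizontal derivatives, and so its divergence, are $O(1/R_i)$. Also
$\partial_3^2v_i=-2\psi((x'-y_i)/R_i)$ and $\int_0^hx_3(h-x_3)\,dx_3=h^3/6$.
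Therefore
\begin{align*}
R_i^{-2}\int\nabla w_i:\nabla v_i&\longrightarrow2\int F\cdot\psi,\\
-R_i^{-2}\int q_i\dv v_i=R_i^{-2}\int v_i\cdot\nabla\bar q_i+o(1)
&\longrightarrow2\int a_\infty\nabla P\cdot\psi .
\end{align*}
The force term, divided by $R_i^2$, tends to $2\int a_\infty f\cdot\psi$. This
proves the formula for $F$.

For $\eta\in C_c^\infty(O\setminus\supp f)$, identity \eqref{e-id} gives
\[
R_i^{-2}\int\eta\big((x'-y_i)/R_i\big)|\nabla w_i|^2\longrightarrow
\int PF\cdot\nabla\eta=\int\eta\,a_\infty|\nabla P|^2 .
\]
Approximating the indicator of $B$ from above and below gives the last assertion.
\end{proof}

\subsection{A decaying Stokes flow}

\begin{lemma}\label{l-three}
There are $R_0$ and $\theta\in(0,1/2)$ such that the following hold for
$R\ge R_0$.
\begin{enumerate}[(a)]
\item If a Stokes pair over $B_R$ satisfies $E_w(B_R)\le4^\gamma E_w(B_{R/2})$,
then $E_w(B_{R/2})\le4^\gamma E_w(B_{R/4})$.
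\item If $|y|\ge2R$, every Stokes pair over $B(y,R)$ satisfies
\[
E_w(B(y,\theta R))\le\theta^{2-2\sigma}E_w(B(y,R)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that this fails along a sequence $R_i\to\infty$. Normalize so that
$E_{w_i}(B_{R_i/2})=R_i^2$. By Lemma \ref{l-rey} and \eqref{e-modes}, there are
$c_n\ge0$ with
\[
\sum c_n\le4^\gamma,\qquad\sum c_n4^{-\gamma_n}=1,\qquad
\sum c_n4^{-2\gamma_n}\le4^{-\gamma}.
\]
Hence $\sum c_n4^{-\gamma_n}(4^{\gamma_n-\gamma}+4^{\gamma-\gamma_n}-2)\le0$. By
\eqref{e-gam}, each factor in parentheses is positive. So all $c_n$ vanish,
which is impossible.

(b) Suppose that this fails for a fixed $\theta$ along a sequence
$R_i\to\infty$. Normalize so that $E_{w_i}(B(y_i,R_i))=R_i^2$. Since
$|y_i|\ge2R_i$, the functions $a(y_i/R_i+\cdot)$ are bounded below, and bounded
in $C^2(\overline{B_1})$, in terms of $\lambda$ alone. Pass to a subsequence and
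apply Lemma \ref{l-rey}. The limit satisfies $\dv(a_\infty\nabla P)=0$ and
$\int_{B_1}a_\infty|\nabla P|^2\le1$. Interior Schauder estimates give
$|\nabla P|\le C$ in $B_{1/2}$. Thus $\theta^{2-2\sigma}\le C\theta^2$, which is
false for small $\theta$.
\end{proof}

\begin{prop}\label{p-stokes}
There is a Stokes pair $(w,q)$ in $\Omega$ with $w\ne0$ and
\[
\|\nabla w\|_{L^2(D_z)}\le C(1+|z|)^{\gamma+\sigma-1},\qquad z\in\Z^2 .
\]
\end{prop}

\begin{proof}
Let $P_*=r^{\gamma_1}g_1$. The field $-a\nabla P_*$ is divergence free in
$\R^2$, so it equals $\nabla^\perp\Psi$ for some $\Psi\in H^1_{\rm loc}(\R^2)$.
Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put
\[
f=\nabla(\chi P_*)+a^{-1}\nabla^\perp(\chi\Psi).
\]
This field is smooth, has compact support and vanishes in $B_2$.

Let $R_i=2^i$. By the Lax--Milgram theorem on the divergence free fields of
$H^1_0(\Omega)^3$, and by de Rham's theorem, there are pairs $(w_i,q_i)$ with
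$-\Delta w_i+\nabla q_i=f(x'/R_i)$ and $E_{w_i}(\R^2)\le CR_i^2$. The limit
given by Lemma \ref{l-rey} satisfies
\[
F-\nabla^\perp(\chi\Psi)=-a\nabla(P-\chi P_*).
\]
Divergence free fields and gradients are orthogonal in $L^2(\R^2)$, so both
sides vanish. Therefore, along a subsequence,
\[
E_{w_i}(B_{R_i})/E_{w_i}(B_{R_i/2})\to4^{\gamma_1}<4^\gamma .
\]

Fix $l_0$ with $2^{l_0}\ge R_0$. For large $i$ in the subsequence, Lemma
\ref{l-three}(a) and downward induction give
\[
E_{w_i}(B_{2^l})\le4^{\gamma(l-l_0)}E_{w_i}(B_{2^{l_0}}),\qquad l_0\le l\le i .
\]
In particular $E_{w_i}(B_{2^{l_0}})>0$. Normalize the pairs so that this energy
equals $1$ and $\bar q_i(0)=0$. By Lemma \ref{l-loc}, they are bounded in
$H^1\times L^2$ over every disc. A subsequence converges weakly to a Stokes pair
$(w,q)$ in $\Omega$ with
\[
E_w(B_R)\le CR^{2\gamma},\qquad R\ge1 .
\]
If $w$ were zero, then $w_i\to0$ in $L^2$ over every disc. Identity \eqref{e-id}
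would then give $E_{w_i}(B_{2^{l_0}})\to0$. Hence $w\ne0$.

For large $|z|$, iterate Lemma \ref{l-three}(b) from the radius $|z|/2$ down to
a fixed radius. This gives
\[
E_w(B(z,L))\le C|z|^{2\sigma-2}E_w(B_{2|z|})\le C|z|^{2\gamma+2\sigma-2}.\qedhere
\]
\end{proof}

\subsection{The nonlinear correction}

\begin{proof}[Proof of Theorem \ref{t-ex}]
Let $w$ be given by Proposition \ref{p-stokes}. By (S) and \eqref{e-gam},
$w\in L^s(\Omega)\cap L^4(\Omega)$. Let $V$ be the space of divergence free
fields in $H^1_0(\Omega)^3$. It embeds in $L^2(\Omega)\cap L^4(\Omega)$. For
$v\in L^4(\Omega)^3$, define $T(v)\in V$ by
\[
\int\nabla T(v):\nabla\varphi=\int(v\cdot\nabla\varphi)\cdot v,\qquad\varphi\in V .
\]
Then $T(0)=0$ and
$\|T(v)-T(v')\|_4\le C(\|v\|_4+\|v'\|_4)\|v-v'\|_4$.

For small $\varepsilon>0$, the map $v\mapsto\varepsilon w+T(v)$ is therefore a
contraction of the ball
$\{v:\|v-\varepsilon w\|_4\le\frac\varepsilon2\|w\|_4\}$ into itself. Its fixed
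point $u=\varepsilon w+T(u)$ is nonzero and belongs to $L^s(\Omega)$. It
satisfies \eqref{e-ns} against divergence free test fields, and de Rham's
theorem supplies the pressure.

Since $T(u)\in H^1_0(\Omega)^3$, we have $\|u\|_{H^1(D_z)}\to0$ as
$|z|\to\infty$. All derivatives of $h$ are bounded, so the local estimates for
the Stokes system \cite[Sections IV.4 and IV.5]{Gal} hold uniformly in $\Omega$.
Apply them with the force $-u\cdot\nabla u$, first in $L^{3/2}$ and then in
$L^2$. They show that the local $H^2$ norms of $u$ tend to zero at infinity.
Hence $u(x)\to0$. Further iteration shows that $u$ is smooth.
\end{proof}

\section{Directions for future work}

Theorem \ref{t-per} uses energy stability through Lemma \ref{l-en}. We have no
substitute for it at large flux, so the following part of the question in
\cite{BGWX} remains.

\begin{problem}
Is every bounded solution of \eqref{e-ns} in $\R^2\times(0,1)$ with $m(u)\ge8$ a
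Poiseuille flow?
\end{problem}

The finite size of the flow enters our argument through the cell estimate
\eqref{e-cell} and the error terms in Lemma \ref{l-en}.

\begin{problem}
Let $(u,p)$ be a flow in a porous medium of rank $3$, not assumed to have finite
size. If $p$ is bounded, must $u$ vanish?
\end{problem}

\end{document}
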